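\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\Q}{\mathsf{Q}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Waf}{W_{\mathrm{af}}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{Conv}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title{Quantum Bruhat interval polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ and $v$ be arbitrary elements of a finite Weyl group, let $d$ be a degree, and let $\lambda$ be a dominant weight. The \emph{quantum Bruhat interval polytope} $\Q^\lambda_{u,v,d}$ is the convex hull of the points $w\lambda$, where $w$ runs over the vertices of all paths of weight at most $d$ from $u$ to $v$ in the quantum Bruhat graph. It is the moment polytope of a two-point curve neighborhood. For $d=0$ it is a Bruhat interval polytope, and Tsukerman and Williams showed that these are closed under taking faces.

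We prove that every face of a quantum Bruhat interval polytope is a quantum Bruhat interval polytope, in every finite type, in every degree and for every dominant weight. We identify the face in each direction, and we deduce that the polytopes of tilted Bruhat intervals are also closed under taking faces. We then prove the corresponding statement for the curve neighborhoods themselves. Finally we show that the theorem fails for every Kac--Moody Weyl group of infinite type.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $W$ be a finite Weyl group and $\lambda$ a dominant weight. For $u\le v$ in Bruhat order, the \emph{Bruhat interval polytope} is the convex hull of the points $w\lambda$ with $u\le w\le v$. These polytopes were introduced by Kodama and Williams \cite{KW}, and they are the moment polytopes of Richardson varieties and their projections to $G/P$. Tsukerman and Williams \cite[Theorems 4.1 and 7.13]{TW} proved that each of their faces is again a Bruhat interval polytope. Caselli, D'Adderio and Marietti \cite{CDM} extended this theory to all finite Coxeter groups, and Barkley studied the polytopes of arbitrary Coxeter groups; see \cite[Appendix A]{BG}.

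Richardson varieties are the degree zero members of a larger family. The \emph{two-point curve neighborhood} $\Gamma_d(u,v)$ of Buch, Chaput, Mihalcea and Perrin \cite{BCMP} is the union of the rational curves of degree $d$ that join two opposite Schubert varieties. Here $u$ and $v$ need not be comparable. Its torus fixed points form the set $[u,v]_d$ of vertices on paths of weight at most $d$ from $u$ to $v$ in the quantum Bruhat graph. The subject of this paper is its moment polytope
\[
\Q^\lambda_{u,v,d}=\conv\{w\lambda \mid w\in[u,v]_d\}.
\]
When $d$ is the least degree for which $[u,v]_d$ is nonempty, this set is the \emph{tilted Bruhat interval} of Brenti, Fomin and Postnikov \cite{BFP}. The varieties of least degree are the tilted Richardson varieties, which were studied in type $A$ by Gao, Gao and Gao \cite{GGG1,GGG2}, and were related to affine Richardson varieties by He and Yu \cite{HY}. Higher degrees give new polytopes, even up to the action of $W$ (Example \ref{ex:whirl}).

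Our main result, Theorem \ref{thm:faces}, extends the face theorem from degree zero to all degrees:
\begin{quote}
\emph{Every face of $\Q^\lambda_{u,v,d}$ equals $\Q^\lambda_{p,q,d'}$ for some $p,q\in W$ and $d'\le d$. If $[u,v]_d$ is a tilted Bruhat interval, then so is $[p,q]_{d'}$.}
\end{quote}
To our knowledge this is new already for tilted Bruhat intervals in the symmetric group. We also determine $(p,q,d')$ from the direction of the face (Theorem \ref{thm:criterion}), which extends the type $A$ face criterion of \cite[Theorem 4.19]{TW}. Moreover, the theorem holds for the varieties: the part of $\Gamma_d(u,v)$ lying over the face is exactly $\Gamma_{d'}(p,q)$ (Theorem \ref{thm:varieties}). The quantum Bruhat graph is defined for every Kac--Moody root system, so one may hope to remove the hypothesis that $W$ is finite. We show that this is impossible in every case (Theorem \ref{thm:KM}).

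The proof uses two known tools. One is the passage from the quantum Bruhat graph to the affine Bruhat order, as in Lam--Shimozono \cite{LS} and He--Yu \cite{HY}. The other is Dyer's theorem on increasing chains for reflection orders \cite{Dy2}; reflection orders are also used in \cite{CDM}. The results for affine Bruhat interval polytopes do not apply directly, for two reasons. First, $\lambda$ becomes a weight of level zero, which is not dominant. Second, when $d$ is not minimal, the lift of $[u,v]_d$ is not a Bruhat interval, and the lift of a face need not be an interval at all. We show that the lift of a face nevertheless has a least and a greatest element, and that both can be read off from a single increasing chain in the affine Weyl group.

The paper is organized as follows. Section \ref{sec:background} contains the definitions. In Section \ref{sec:lift} we lift paths to the affine Weyl group. In Section \ref{sec:faces} we prove the face theorem and the criterion, and we deduce a dimension formula and an inequality description. Section \ref{sec:curves} treats curve neighborhoods, and Section \ref{sec:KM} treats Kac--Moody Weyl groups.

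\section{Background}\label{sec:background}

In this section we recall the quantum Bruhat graph and reflection orders. We refer to \cite{BB} for Coxeter groups and Bruhat order.

Let $\Phi$ be a finite crystallographic root system spanning a Euclidean space $V$, with simple roots $\alpha_i$ and Weyl group $W$. We assume that $\Phi$ is irreducible; in the reducible case all the objects below are products. Put $\alpha^\vee=2\alpha/(\alpha,\alpha)$. The coroot lattice $Q^\vee$ is ordered by comparing coefficients of simple coroots. For $\beta=\sum\beta_i\alpha_i^\vee$ we write $\hgt\beta=\sum\beta_i$ and $\supp\beta=\{i\mid\beta_i\neq0\}$. By \cite[Lemma 4.3]{BFP},
\begin{equation}\label{eq:length}
\ell(s_\alpha)\le 2\hgt\alpha^\vee-1\qquad(\alpha\in\Phi^+).
\end{equation}

\begin{definition}[\cite{BFP}]\label{def:QBG}
The \emph{quantum Bruhat graph} has vertex set $W$. For $w\in W$ and $\alpha\in\Phi^+$ it has an edge $w\to ws_\alpha$ in the following two cases:
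\begin{enumerate}
\item $\ell(ws_\alpha)=\ell(w)+1$ (a \emph{Bruhat edge}, of weight $0$);
\item $\ell(ws_\alpha)=\ell(w)+1-2\hgt\alpha^\vee$ (a \emph{quantum edge}, of weight $\alpha^\vee$).
\end{enumerate}
The \emph{direction} of the edge is the root $w\alpha$.
\end{definition}

Paths are directed and may repeat vertices. The weight of a path is the sum of the weights of its edges. A path of weight $\beta$ from $u$ to $v$ has length $\ell(v)-\ell(u)+2\hgt\beta$. At each vertex $w$ and for each $i$ there is a \emph{loop} $w\to ws_i\to w$, of weight $\alpha_i^\vee$.

\begin{theorem}[{\cite[Lemma 1]{Po}}]
For all $u,v\in W$ there is a path from $u$ to $v$. All shortest paths have the same weight $\wt(u,v)$, and every path has weight at least $\wt(u,v)$.
\end{theorem}

In particular $\wt$ satisfies the triangle inequality, and $\wt(u,v)=0$ if and only if $u\le v$.

\begin{definition}\label{def:QBIP}
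Let $d\ge\wt(u,v)$. The \emph{quantum Bruhat interval} $[u,v]_d$ is the set of vertices on paths of weight at most $d$ from $u$ to $v$, that is,
\[
[u,v]_d=\{w\in W\mid \wt(u,w)+\wt(w,v)\le d\}.
\]
It is a \emph{tilted Bruhat interval} if $d=\wt(u,v)$. For dominant $\lambda\in V$, the \emph{quantum Bruhat interval polytope} is $\Q^\lambda_{u,v,d}=\conv\{w\lambda\mid w\in[u,v]_d\}$.
\end{definition}

By inserting loops, we see that every $w\in[u,v]_d$ lies on a path of weight exactly $d$.

\begin{remark}
For $d=0$ and singular $\lambda$, the definition in \cite{TW} asks that $v$ be minimal in its coset modulo the stabilizer of $\lambda$. This gives the same polytopes. Indeed, if $s_i\lambda=\lambda$ and $vs_i<v$, then the lifting property gives $[u,v]\lambda=[\min(u,us_i),vs_i]\lambda$.
\end{remark}

\begin{example}\label{ex:whirl}
For $w\in S_n$ put $w[k]=\{w(1),\dots,w(k)\}$, and for $A\subset\{1,\dots,n\}$ put $h_A(j)=|A\cap\{1,\dots,j\}|$. By \cite[Theorem 3.3]{GGG1}, the $k$th coefficient of $\wt(u,v)$ is $\max_j\,(h_{v[k]}(j)-h_{u[k]}(j))$. Take $u=v=246135$ and $d=(4,4,1,4,4)$. Only the third coefficient imposes a condition, and one finds
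\[
M=[u,v]_d=\{w\in S_6\mid w[3]\neq\{1,2,3\},\{3,4,5\},\{1,5,6\}\}.
\]
No left translate of $M$ is a tilted Bruhat interval, and so none is a Bruhat interval.

To see this, consider a tilted interval from $u'$ to $v'$. It is defined by conditions $w[k]\in N_k$, one for each coefficient. Suppose that $h_{v'[k]}-h_{u'[k]}$ is largest at $c$. Then $A\in N_k$ exactly when $h_A-h_{u'[k]}$ and $h_{v'[k]}-h_A$ are both largest at $c$. So $N_k$ is an interval in the Gale order for the linear order $c+1<\dots<n<1<\dots<c$. If the tilted interval were a translate of $M$, then $N_k$ would contain all $k$-sets for $k\ne3$, and $N_3$ would omit exactly three sets, any two of which share one element. The complement of $N_3$ is the union of a lower and an upper order ideal, so one of these would have at least two members. But the two smallest $3$-sets in Gale order share two elements, and so do the two largest.
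\end{example}

A \emph{reflection order} on the positive roots of a Coxeter group is a total order $\prec$ in which every root $a\gamma+b\gamma'$ with $a,b>0$ and $\gamma\neq\gamma'$ lies between $\gamma$ and $\gamma'$. We label a Bruhat cover $x\lessdot s_\gamma x$ by the positive root $\gamma$.

\begin{theorem}[Dyer]\label{thm:dyer}
In any Coxeter group the following hold.
\begin{enumerate}
\item For every reflection order, every Bruhat interval has a unique maximal chain with increasing labels, and this chain is lexicographically first \cite[Proposition 4.3]{Dy2}.
\item An interval of length two has two maximal chains, and their labels span the same plane \cite[Lemma 2.7.3]{BB}, \cite[Lemma 3.1]{Dy1}.
\end{enumerate}
\end{theorem}

\section{Lifting paths to the affine Weyl group}\label{sec:lift}

The main result of this section is Lemma \ref{lem:embed}, which places the paths of weight $d$ inside an affine Bruhat interval. The construction is standard (compare \cite[Section 4]{LS} and \cite{HY}). We include proofs because we need it for paths that are not shortest.

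Order $W\times Q^\vee$ by
\[
(w,\beta)\le(w',\beta')\iff \beta'-\beta\ge\wt(w,w').
\]
This is the semi-infinite Bruhat order. It is graded by $\ell(w)+2\hgt\beta$, and its covers are the relations $(w,\beta)\lessdot(w',\beta+\beta')$ for edges $w\to w'$ of weight $\beta'$. We say that $(w,\beta)$ \emph{lies over} $w$. The translations $(w,\beta)+\beta'=(w,\beta+\beta')$ are automorphisms. Put
\[
\I_{u,v,d}=[(u,0),(v,d)]=\{(w,\beta)\mid \wt(u,w)\le\beta\le d-\wt(w,v)\}.
\]
This finite interval projects onto $[u,v]_d$, and its maximal chains are the paths of weight $d$ from $u$ to $v$. We call an interval \emph{tight} if its maximal chains are shortest paths.

The affine Weyl group $\Waf=W\ltimes Q^\vee$ acts on the affine roots by
\[
wt_\mu(\alpha+k\delta)=w\alpha+(k-(\alpha,\mu))\delta.
\]
The root $\gamma=\alpha+k\delta$ is positive if $k>0$, or if $k=0$ and $\alpha\in\Phi^+$. Its \emph{finite part} is $\bar\gamma=\alpha$. We have
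\begin{equation}\label{eq:reflect}
s_{w\alpha+k\delta}\,wt_\mu=ws_\alpha t_{\mu+k\alpha^\vee},
\end{equation}
and counting inversions gives
\begin{equation}\label{eq:afflength}
\ell(wt_\mu)=\ell(w)+2\hgt\mu\qquad\text{for dominant }\mu.
\end{equation}
We \emph{label} an edge $w\to ws_\alpha$, and the covers lying over it, by $w\alpha$ if it is a Bruhat edge and by $w\alpha+\delta$ if it is a quantum edge. Thus labels are positive affine roots, only finitely many of them occur, and the finite part of a label is the direction of the edge.

\begin{lemma}\label{lem:compare}
Let $\mu,\mu'\in Q^\vee$ be dominant.
\begin{enumerate}
\item We have $wt_\mu\lessdot w't_{\mu'}$ if and only if $(w,\mu)\lessdot(w',\mu')$, and the two covers have the same label.
\item If $\mu,\mu'$ are strictly dominant and $wt_\mu\le w't_{\mu'}$, then $(w,\mu)\le(w',\mu')$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:reflect}, the two elements differ by a reflection exactly when $w'=ws_\alpha$ and $\mu'=\mu+k\alpha^\vee$ for some $\alpha\in\Phi^+$ and $k\in\Z$. By \eqref{eq:afflength} their lengths then differ by $\ell(ws_\alpha)-\ell(w)+2k\hgt\alpha^\vee$. By \eqref{eq:length} this can equal $1$ only for $k=0$ or $k=1$, and these are the two cases of Definition \ref{def:QBG}. This proves (1).

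Let $D$ be the set of longest representatives of the cosets in $\Waf/W$. An element $x$ lies in $D$ if and only if $x(\alpha_i)$ is negative for all $i$. Hence $D$ contains every element with strictly dominant translation part, and every element of $D$ has dominant translation part. By the chain property of parabolic quotients \cite[Theorem 2.5.5]{BB}, two comparable elements of $D$ are joined by a chain of Bruhat covers inside $D$. Now (2) follows from (1).
\end{proof}

\begin{lemma}\label{lem:embed}
Let $\I$ be an interval of $W\times Q^\vee$, and let $R$ be a finite set of affine roots. There is an injection $\iota:\I\to\Waf$, preserving covers and their labels, with the following property. Suppose that $x\le y$ in $\I$, and that $z$ is an atom or coatom of the Bruhat interval $[\iota x,\iota y]$ whose label lies in $R$. Then $z$ is the image of an atom or coatom, respectively, of $[x,y]$, with the same label.
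\end{lemma}

\begin{proof}
Put $\iota(w,\beta)=wt_{\nu+\beta}$. Since $\I$ and $R$ are finite, \eqref{eq:reflect} lets us choose $\nu$ so that $\iota x$ and $s_\gamma\iota x$ have strictly dominant translation parts for all $x\in\I$ and $\gamma\in R$. Now apply Lemma \ref{lem:compare}.
\end{proof}

\begin{lemma}\label{lem:span}
All paths of a given weight from $u$ to $v$ have the same linear span of directions.
\end{lemma}

\begin{proof}
Under $\iota$ these paths become maximal chains of one Bruhat interval. Fix a reflection order. If a maximal chain has a descent, replace the two covers involved by the other chain of their length two interval. By Theorem \ref{thm:dyer} this makes the chain lexicographically smaller and preserves the span of its labels. So every maximal chain has the same span of labels as the increasing one. Now take finite parts.
\end{proof}

\begin{lemma}\label{lem:tight}
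For every reflection order of $\Waf$, every tight interval has a maximal chain with increasing labels.
\end{lemma}

\begin{proof}
Take the lexicographically first maximal chain, and suppose that it contains $x\lessdot y\lessdot z$ with labels $\gamma\succ\gamma'$. If $\bar\gamma$ and $\bar\gamma'$ were parallel, then $x$ and $z$ would lie over the same element of $W$, which cannot happen on a shortest path. So the plane spanned by $\gamma$ and $\gamma'$ does not contain $\delta$, and the set $R$ of affine roots in it is finite. Apply Lemma \ref{lem:embed} with this $R$. The increasing chain of $[\iota x,\iota z]$ starts with a label in $R$ that precedes $\gamma$. It therefore comes from a chain of $[x,z]$, and substituting that chain contradicts our choice.
\end{proof}

\section{Results on quantum Bruhat interval polytopes}\label{sec:faces}

In this section we prove the face theorem, characterize the face in a given direction, and derive some consequences.

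\subsection{Faces of quantum Bruhat interval polytopes}

For $\xi\in V$, the \emph{$\xi$-face} of a polytope is the face on which $(\xi,\cdot)$ is smallest.

\begin{theorem}\label{thm:faces}
Let $u,v\in W$, let $d\ge\wt(u,v)$, and let $\xi\in V$. There are $p,q\in W$ and $d'\ge\wt(p,q)$, with
\[
\wt(u,p)+d'+\wt(q,v)\le d,
\]
such that for every dominant $\lambda$ the $\xi$-face of $\Q^\lambda_{u,v,d}$ is $\Q^\lambda_{p,q,d'}$. If $d=\wt(u,v)$, then $d'=\wt(p,q)$.
\end{theorem}

For $d=0$ we get $d'=0$, which is the theorem of \cite{TW}. For $\xi=0$ we take $(p,q,d')=(u,v,d)$, so assume that $\xi\ne0$. Fix a \emph{regular} dominant $\lambda$ for now. Write $\I=\I_{u,v,d}=[x_0,x_1]$, and put $f(w,\beta)=f(w)=(\xi,w\lambda)$.

Call a positive affine root $\gamma$, or an edge with label $\gamma$, \emph{downhill}, \emph{level} or \emph{uphill} according as $(\xi,\bar\gamma)$ is positive, zero or negative. Since
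\begin{equation}\label{eq:step}
ws_\alpha\lambda=w\lambda-(\lambda,\alpha^\vee)\,w\alpha,
\end{equation}
the function $f$ decreases along downhill edges, is constant along level edges, and increases along uphill edges.

Let $|\gamma|$ be the sum of the coefficients of $\gamma$ in the affine simple roots, and define the \emph{slope} of $\gamma$ to be $(\xi,\bar\gamma)/|\gamma|$. Order the positive affine roots by decreasing slope, and break ties by comparing the coordinates of $\gamma/|\gamma|$ lexicographically. This is a reflection order, because a positive combination of two roots becomes a convex combination after normalizing. The word ``increasing'' will refer to this order. The downhill roots come first, then the level roots, then the uphill roots.

Choose $\varepsilon>0$ so that every non-level label of the quantum Bruhat graph has slope at least $\varepsilon$ in absolute value. Call a positive affine root \emph{steep} if its slope is at least $\varepsilon$ in absolute value. There are only finitely many steep roots, since $\bar\gamma$ is bounded. The steep downhill roots form an initial segment of the order, and the steep uphill roots form a final segment.

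\begin{definition}\label{def:pair}
A \emph{$\xi$-pair} of $\I$ is a pair of elements $a\le b$ such that
\begin{enumerate}
\item[(i)] $[x_0,a]$ has an increasing maximal chain whose labels are all downhill;
\item[(ii)] $[b,x_1]$ has an increasing maximal chain whose labels are all uphill;
\item[(iii)] both $a$ and $b$ minimize $f$ on $[a,b]$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:unique}
The interval $\I$ has at most one $\xi$-pair, even if the regular dominant weight $\lambda$ is allowed to vary.
\end{lemma}

\begin{proof}
Choose $\iota$ as in Lemma \ref{lem:embed}, with $R$ the set of steep roots. This choice does not involve $\lambda$. Let $(a,b)$ be a $\xi$-pair, and let $C$ be the increasing chain of the Bruhat interval $[\iota a,\iota b]$.

If $C$ had a steep downhill label, then its first label would be one. By Lemma \ref{lem:embed}, the interval $[a,b]$ would then have an atom on which $f$ is smaller than $f(a)$, contrary to (iii). In the same way a steep uphill label would give a coatom on which $f$ is smaller than $f(b)$. So $C$ has no steep label.

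All labels of the chains in (i) and (ii) are steep. Hence the images of these two chains, with $C$ between them, form an increasing maximal chain of $[\iota x_0,\iota x_1]$. There is only one such chain. On it, $\iota a$ is the point where the steep downhill labels end, and $\iota b$ is the point where the steep uphill labels begin.
\end{proof}

\begin{lemma}\label{lem:minmax}
The set of minimizers of $f$ on $\I$ has a least element $a$ and a greatest element $b$, and $(a,b)$ is the $\xi$-pair of $\I$.
\end{lemma}

\begin{proof}
Let $a\le b$ be a minimal and a maximal element of the set of minimizers. The function $f$ depends only on the first coordinate. So $a$ is the lowest element of $\I$ over some $p\in W$, and $b$ is the highest element over some $q\in W$:
\begin{equation}\label{eq:ab}
a=(p,\wt(u,p)),\qquad b=(q,d-\wt(q,v)).
\end{equation}
Thus $[x_0,a]$ and $[b,x_1]$ are tight, and by Lemma \ref{lem:tight} they have increasing maximal chains. No element below $a$ is a minimizer. So the last label of the first chain, if there is one, is downhill, and hence all its labels are. Likewise all labels of the second chain are uphill. Therefore $(a,b)$ is a $\xi$-pair.

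Every minimal minimizer lies below a maximal one, and every maximal minimizer lies above a minimal one. By Lemma \ref{lem:unique} there is only one of each.
\end{proof}

Let $F\subset[u,v]_d$ be the set of minimizers of $f$. Define $p$ and $q$ by \eqref{eq:ab}, and put $\eta=p^{-1}\xi$ and
\begin{equation}\label{eq:dprime}
\sigma=d-\wt(u,p)-\wt(p,q)-\wt(q,v),\qquad
d'=\wt(p,q)+\sum_{i\,:\,(\xi,p\alpha_i)=0}\sigma_i\alpha_i^\vee .
\end{equation}
We have $\sigma\ge0$ because $a\le b$. By Lemma \ref{lem:unique}, the triple $(p,q,d')$ does not depend on $\lambda$.

\begin{lemma}\label{lem:structure}
Let $w\in F$.
\begin{enumerate}
\item We have $\wt(u,w)=\wt(u,p)+\wt(p,w)$ and $\wt(w,v)=\wt(w,q)+\wt(q,v)$.
\item All edges of all shortest paths from $p$ to $w$, and from $w$ to $q$, are level. Moreover $w^{-1}\xi=\eta$, and both $\wt(p,w)$ and $\wt(w,q)$ are orthogonal to $\eta$.
\item We have $(\eta,\alpha_i)\le0$ for all $i\in\supp\sigma$.
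\item If $\wt(p,q)\le\kappa\le\wt(p,q)+\sigma$ and $(\eta,\kappa)=0$, then $\kappa\le d'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The element $z=(w,\wt(u,w))$ is a minimizer, so $z\ge a$. This gives $\wt(u,w)\ge\wt(u,p)+\wt(p,w)$, and the reverse inequality always holds. For the second identity, compare $(w,d-\wt(w,v))$ with $b$.

(2) By (1) the interval $[a,z]$ is tight, so it has an increasing maximal chain. Its first label is not downhill, since $a$ is a minimizer. So none of its labels is downhill, and as $f(a)=f(z)$, all are level. By Lemma \ref{lem:span} the same is true of every shortest path from $p$ to $w$. The argument for paths from $w$ to $q$ is symmetric. A level edge $y\to ys_\alpha$ satisfies $(y^{-1}\xi,\alpha)=0$. So $y^{-1}\xi$ does not change along the edge, and it is orthogonal to the weight of the edge. This gives the remaining claims.

(3) If $\sigma_i>0$, we can insert the loop $p\to ps_i\to p$ in a path from $u$ through $p$ and $q$ to $v$ without exceeding weight $d$. So $ps_i\in[u,v]_d$ and $f(ps_i)\ge f(p)$. Now use \eqref{eq:step}.

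(4) Write $\kappa-\wt(p,q)=\sum c_i\alpha_i^\vee$, so that $0\le c_i\le\sigma_i$. By (2) with $w=q$ we have $\sum c_i(\eta,\alpha_i^\vee)=0$, and by (3) no term is positive. So $c_i=0$ unless $(\eta,\alpha_i)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:faces}]
The displayed inequality follows from \eqref{eq:dprime}. If $d=\wt(u,v)$, then the triangle inequality forces $\sigma=0$, so $d'=\wt(p,q)$.

We claim that $F=[p,q]_{d'}$. Let $w\in F$ and $\kappa=\wt(p,w)+\wt(w,q)$. By Lemma \ref{lem:structure}(1),
\[
\wt(u,p)+\kappa+\wt(q,v)=\wt(u,w)+\wt(w,v)\le d,
\]
so $\kappa\le\wt(p,q)+\sigma$. Parts (2) and (4) of that lemma give $\kappa\le d'$, that is, $w\in[p,q]_{d'}$.

Conversely, $[p,q]_{d'}\subset[u,v]_d$. We obtain a path of weight $d'$ from $p$ to $q$ by running through $\sigma_i$ loops $p\to ps_i\to p$ for each $i$ with $(\xi,p\alpha_i)=0$, and then following a shortest path. All its edges are level. By Lemma \ref{lem:span}, all edges of all paths of weight $d'$ from $p$ to $q$ are level. So $f$ is constant on $[p,q]_{d'}$, and the claim follows. This proves the theorem for regular $\lambda$.

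Now let $\lambda$ be any dominant weight, and let $\rho$ be a regular one. By continuity, $p$ minimizes $(\xi,w\lambda)$ on $[u,v]_d$. Thus for each $\xi$ one element is a minimizer for all dominant weights at once. Comparing support functions, we get a Minkowski decomposition
\[
\Q^{\lambda+\rho}_{u,v,d}=\Q^\lambda_{u,v,d}+\Q^\rho_{u,v,d},
\]
and the same holds for $(p,q,d')$. Let $P$ be the $\xi$-face of $\Q^\lambda_{u,v,d}$. Taking $\xi$-faces and using the regular case, we obtain
\[
P+\Q^\rho_{p,q,d'}=\Q^{\lambda+\rho}_{p,q,d'}=\Q^\lambda_{p,q,d'}+\Q^\rho_{p,q,d'}.
\]
Minkowski addition of polytopes is cancellative, so $P=\Q^\lambda_{p,q,d'}$.
\end{proof}

\subsection{A criterion for faces}

The next theorem characterizes the pair $(p,q)$ by conditions that are linear in $\xi$. Together with \eqref{eq:dprime}, it lists all the faces and the directions that select them.

\begin{theorem}\label{thm:criterion}
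The pair $(p,q)$ constructed above is the only pair in $W\times W$ for which $\sigma=d-\wt(u,p)-\wt(p,q)-\wt(q,v)$ is nonnegative and the following hold:
\begin{enumerate}
\item[(a)] if $p\ne u$, every shortest path from $u$ to $p$ ends with a downhill edge;
\item[(b)] if $q\ne v$, every shortest path from $q$ to $v$ begins with an uphill edge;
\item[(c)] some shortest path from $p$ to $q$ has only level edges;
\item[(d)] $(\xi,p\alpha_i)\le0$ for all $i\in\supp\sigma$.
\end{enumerate}
\end{theorem}

\begin{proof}
The case $\xi=0$ is clear. The pair constructed above satisfies (a) and (b) by Lemma \ref{lem:minmax}, and (c) and (d) by Lemma \ref{lem:structure}.

Conversely, let $(p,q)$ satisfy the conditions, and define $a$, $b$ and $d'$ by \eqref{eq:ab} and \eqref{eq:dprime}. By Lemma \ref{lem:unique} it suffices to show that $(a,b)$ is a $\xi$-pair. Conditions (i) and (ii) of Definition \ref{def:pair} follow from (a), (b) and Lemma \ref{lem:tight}. Put $c=\wt(p,q)+\sigma$ and $\tau=c-d'$. As in the previous proof, (c) implies that all paths of weight $d'$ from $p$ to $q$ are level. So $f$ and $w^{-1}\xi$ are constant for $w\in[p,q]_{d'}$. To prove (iii), it is therefore enough to find an element of $[p,q]_{d'}$ that minimizes $f$ on $[p,q]_c$.

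Let $\xi'$ be a regular vector such that $(\xi',\alpha)$ has the sign of $(\xi,\alpha)$ for all roots $\alpha$ with $(\xi,\alpha)\ne0$. Let $(a',b')$ be the $\xi'$-pair of $\I_{p,q,d'}$. No edge is level for $\xi'$. By Lemma \ref{lem:structure}, the elements $a'$ and $b'$ thus lie over the same $z\in[p,q]_{d'}$, and $b'=a'+\sigma'$ with $(\xi',z\alpha_i)\le0$ for $i\in\supp\sigma'$. For $i\in\supp\tau$, condition (d) gives $(\xi,z\alpha_i)=(\xi,p\alpha_i)<0$. Hence $(\xi',z\alpha_i)\le0$ for all $i$ in $J=\supp(\sigma'+\tau)$.

We claim that $(a',b'+\tau)$ is the $\xi'$-pair of $\I_{p,q,c}$. Condition (i) is unchanged, and (ii) follows by translating a chain by $\tau$. The maximal chains of $[a',b'+\tau]$ are closed paths at $z$ whose weight is supported in $J$. Along such a path, quantum edges preserve the coset in $W/W_J$, and Bruhat edges weakly increase it. So the path stays in $zW_J$. For $y\in W_J$, the vector $\lambda-y\lambda$ is a nonnegative combination of the $\alpha_i$ with $i\in J$, so $(\xi',zy\lambda)\ge(\xi',z\lambda)$. This proves (iii), and the claim.

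By Lemmas \ref{lem:unique} and \ref{lem:minmax}, the element $z$ minimizes $(\xi',w\lambda)$ on $[p,q]_c$. Letting $\xi'$ tend to $\xi$, we find an element of the finite set $[p,q]_{d'}$ that minimizes $f$ on $[p,q]_c$.
\end{proof}

\begin{remark}\label{rem:greedy}
One can compute $p$ greedily. Start at $(u,0)$. As long as some upward cover in $\I$ is downhill, follow the one whose label comes first. This walk stops at $a$, because the increasing chain in the proof of Lemma \ref{lem:unique} is lexicographically first and $a$ is a minimizer.
\end{remark}

\subsection{Edges, dimension and inequalities}

For $d=0$, the following statements correspond to results of \cite[Section 4]{TW} and \cite{CDM}. Write $p_\xi$ for the element $p$ attached to $\xi$, and $\omega_i$ for the fundamental weights.

\begin{corollary}
Let $\Q=\Q^\lambda_{u,v,d}$ with $\lambda$ dominant.
\begin{enumerate}
\item Every edge of $\Q$ is parallel to a root, so $\Q$ is a Coxeter matroid polytope. If $\lambda$ is regular, every edge of $\Q$ comes from an edge of the quantum Bruhat graph.
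\item If $\lambda$ is regular, then $\dim\Q$ is the rank of the set formed by the directions of any one shortest path from $u$ to $v$ and the roots $u\alpha_i$ with $i\in\supp(d-\wt(u,v))$.
\item We have $\Q=\{x\in V\mid(\xi,x)\ge(\xi,p_\xi\lambda)\text{ for all }\xi\in\bigcup_iW\omega_i\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
An edge of $\Q$ is a polytope $\Q^\lambda_{p,q,d'}$, and $[p,q]_{d'}$ is connected in the quantum Bruhat graph. So (1) follows from \eqref{eq:step}. For regular $\lambda$, the affine span of $\Q$ is parallel to the span of the directions of all paths of weight $d$ from $u$ to $v$. By Lemma \ref{lem:span} one path suffices, and we take loops at $u$ followed by a shortest path. This gives (2). By (1), the support function of $\Q$ is linear on each Weyl chamber, which gives (3).
\end{proof}

\section{Curve neighborhoods and their faces}\label{sec:curves}

In this section we prove Theorem \ref{thm:varieties}, the geometric form of the face theorem.

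\subsection{Preliminaries}

Let $G\supset B\supset T$ be the simply connected complex group with root system $\Phi$, a Borel subgroup, and a maximal torus. Let $B^-$ be the opposite Borel subgroup. We identify $W$ with the set of $T$-fixed points of $X=G/B$, and $H_2(X,\Z)$ with $Q^\vee$. The irreducible $T$-stable curves in $X$ join points $w$ and $ws_\alpha$, and have degree $\alpha^\vee$ for $\alpha\in\Phi^+$. Put $X^u=\overline{B^-uB/B}$ and $X_v=\overline{BvB/B}$, and define
\[
M_d(u,v)=\ev_1^{-1}(X^u)\cap\ev_2^{-1}(X_v)\subset\overline{M}_{0,3}(X,d),\qquad
\Gamma_d(u,v)=\ev_3(M_d(u,v)).
\]
Curves of degree $\alpha_i^\vee$ pass through every point, so we may equally use trees of rational curves of degree at most $d$. If $M_d(u,v)$ is nonempty, it is irreducible \cite[Corollary 3.3]{BCMP}, and by Kleiman transversality the maps with domain $\PP^1$ are dense in it. Note that $\Gamma_0(u,v)=X^u\cap X_v$, that $\Gamma_d(u,w_0)$ is $B^-$-stable, and that $\Gamma_d(e,v)$ is $B$-stable.

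The next statement is a variant of results of Fulton--Woodward \cite{FW} and Postnikov \cite{Po}.

\begin{proposition}\label{prop:fixed}
A point $w\in W$ lies in $\Gamma_d(u,v)$ if and only if $\wt(u,w)+\wt(w,v)\le d$.
\end{proposition}

\begin{proof}
Suppose that $y\in\Gamma_c(u,w_0)$ and that $y\to y'$ is an edge. For a Bruhat edge, $y'\in X^y\subset\Gamma_c(u,w_0)$. For a quantum edge of weight $\alpha^\vee$, attaching a $T$-stable curve gives $y'\in\Gamma_{c+\alpha^\vee}(u,w_0)$. By induction $w\in\Gamma_{\wt(u,w)}(u,w_0)$, and similarly $w\in\Gamma_{\wt(w,v)}(e,v)$. Gluing two curves at $w$ proves one implication.

For the other, we first note that
\begin{equation}\label{eq:roundtrip}
\wt(y,y')+\wt(y',y)\le\alpha^\vee\qquad\text{if }y'=ys_\alpha,\ \alpha\in\Phi^+.
\end{equation}
Indeed, say $y<y'$, so that $\wt(y,y')=0$. Take $\nu$ with $\nu$ and $\nu+\alpha^\vee$ strictly dominant. Then $y't_\nu<yt_{\nu+\alpha^\vee}$ by \eqref{eq:length}, \eqref{eq:reflect} and \eqref{eq:afflength}, and Lemma \ref{lem:compare}(2) gives $\wt(y',y)\le\alpha^\vee$.

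Now let $w\in\Gamma_d(u,v)$. By Borel's fixed point theorem there is a $T$-fixed stable map in $M_d(u,v)$ whose third marked point maps to $w$. Its first two marked points map to elements $u'\ge u$ and $v'\le v$. Each non-contracted component covers a $T$-stable curve, with special points only at its two ends. Walk in this tree from the first marked point to the third, and then to the second. Each non-contracted component is crossed at most once in each direction. So \eqref{eq:roundtrip} gives $\wt(u',w)+\wt(w,v')\le d$, and hence $\wt(u,w)+\wt(w,v)\le d$.
\end{proof}

Let $\lambda$ be a dominant integral weight, and let $E$ be the irreducible representation of highest weight $\lambda$. The natural map $\pi_\lambda:X\to\PP(E)$ has image a partial flag variety $G/P$. The moment map image of an irreducible $T$-stable subvariety is the convex hull of the images of its fixed points \cite{At}. So the moment polytope of $\pi_\lambda\Gamma_d(u,v)$ is $\Q^\lambda_{u,v,d}$.

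\subsection{The subvariety over a face}

Every face of $\Q^\lambda_{u,v,d}$ is the $\xi$-face for some cocharacter $\xi\in Q^\vee$, since the normal fan is rational.

\begin{theorem}\label{thm:varieties}
Let $\xi\in Q^\vee$, and let $(p,q,d')$ be the triple constructed in Section \ref{sec:faces}. For every dominant integral $\lambda$, the set of points of $\pi_\lambda\Gamma_d(u,v)$ whose moment map image lies in the $\xi$-face of $\Q^\lambda_{u,v,d}$ is $\pi_\lambda\Gamma_{d'}(p,q)$.
\end{theorem}

\begin{proof}
We may assume that $\xi\neq0$. Let $E^m\subset E$ be the subspace on which $\xi(t)$ acts by $t^m$. Let $Y\subset\pi_\lambda X$ be closed, nonempty and $T$-stable, and let $m$ be the least integer such that some point of $Y$ has a nonzero component in $E^m$. The points with this property form an open set $Y^\circ\subset Y$. The map $r(x)=\lim_{t\to0}\xi(t)x$ is a linear projection on $Y^\circ$, and it retracts $Y^\circ$ onto $Y_\xi=Y\cap\PP(E^m)$. The set $Y_\xi$ contains a $T$-fixed point, so $m$ is the minimum of $\xi$ on the weights of the fixed points of $Y$. Hence $Y_\xi$ is the part of $Y$ lying over the $\xi$-face. Applying this to $\pm\xi$, we also see that $Y\subset\PP(E^m)$ if all fixed points of $Y$ lie in $\PP(E^m)$.

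Put $\Gamma=\Gamma_d(u,v)$. Suppose first that $\lambda$ is regular, so that $\pi_\lambda$ is an embedding, and put $Z=\Gamma_\xi$. The fixed points of $Z$ form the set $F=[p,q]_{d'}$.

We have $X^p\subset\Gamma_{\wt(u,p)}(u,w_0)$ and $X_q\subset\Gamma_{\wt(q,v)}(e,v)$. Gluing curves gives $\Gamma_{d'}(p,q)\subset\Gamma$. The fixed points of $\Gamma_{d'}(p,q)$ lie in $Z$, so $\Gamma_{d'}(p,q)\subset Z$.

For the reverse inclusion, consider maps $\varphi:\PP^1\to X$ of degree $d$ with $\varphi(0)\in X^u$, $\varphi(\infty)\in X_v$ and $\varphi(1)\in\Gamma^\circ$. The points $\varphi(1)$ are dense in $\Gamma^\circ$, so the points $r(\varphi(1))$ are dense in $Z$. The composite $r\circ\varphi$ extends to a morphism $\psi:\PP^1\to Z$. It suffices to show that $\psi(\PP^1)\subset\Gamma_{d'}(p,q)$.

Resolve the rational map $(t,z)\mapsto\xi(t)\varphi(z)$ on $\mathbb{A}^1\times\PP^1$ by blowing up points over $t=0$. The special fiber has total degree $d$. It consists of $\psi$ and of trees of rational curves attached to it. The sections $z=0$ and $z=\infty$ map into $X^u$ and $X_v$. Therefore
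\[
\psi(0)\in\Gamma_{d_0}(u,w_0),\qquad\psi(\infty)\in\Gamma_{d_\infty}(e,v),\qquad d_0+\deg\psi+d_\infty\le d
\]
for some degrees $d_0,d_\infty\ge0$. Define $p',q'\in W$ by $\psi(0)\in B^-p'B/B$ and $\psi(\infty)\in Bq'B/B$. By Proposition \ref{prop:fixed}, $\wt(u,p')\le d_0$ and $\wt(q',v)\le d_\infty$. The points $p'$ and $q'$ lie in the closures of the $T$-orbits of $\psi(0)$ and $\psi(\infty)$, so they belong to $F$. Put
\[
\kappa=\wt(p,p')+\deg\psi+\wt(q',q).
\]
Gluing as before gives $\psi(\PP^1)\subset\Gamma_\kappa(p,q)$. In particular this variety is nonempty, so $\kappa\ge\wt(p,q)$. By Lemma \ref{lem:structure}(1),
\[
\wt(u,p)+\kappa+\wt(q,v)=\wt(u,p')+\deg\psi+\wt(q',v)\le d,
\]
so $\kappa\le\wt(p,q)+\sigma$.

The curve $\psi$ degenerates under $T$ to a union of $T$-stable curves in $Z$. Each of them joins two elements $w$ and $ws_\alpha$ of $F$, so that $(\eta,\alpha)=(\xi,w\alpha)=0$. Hence $\deg\psi$ is orthogonal to $\eta$, and by Lemma \ref{lem:structure}(2) so is $\kappa$. Lemma \ref{lem:structure}(4) now gives $\kappa\le d'$. This proves that $Z=\Gamma_{d'}(p,q)$.

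Finally let $\lambda$ be arbitrary and put $Y=\pi_\lambda\Gamma$. Keep $\Gamma^\circ$ and $Z$ from the regular case. By Theorem \ref{thm:faces} the fixed points of $\pi_\lambda Z$ lie in $Y_\xi$, so $\pi_\lambda Z\subset Y_\xi$. Since $\pi_\lambda$ is equivariant, $\pi_\lambda\Gamma^\circ$ lies in $Y^\circ$ and retracts into $\pi_\lambda Z$. Since $\Gamma$ is irreducible, $\pi_\lambda\Gamma^\circ$ is dense in $Y^\circ$. Hence $Y_\xi=\pi_\lambda Z$.
\end{proof}

\section{Kac--Moody Weyl groups}\label{sec:KM}

In this section we show that Theorem \ref{thm:faces} characterizes finite type. Let $W$ be the Weyl group of an indecomposable generalized Cartan matrix, realized with linearly independent simple roots and coroots. Definition \ref{def:QBG} makes sense for positive real roots, and we define $[u,v]_d$ and $\Q^\lambda_{u,v,d}$ by paths of weight at most $d$, as before. Inequality \eqref{eq:length} still holds. A root attaining equality in it is called \emph{quantum}, and there are only finitely many quantum roots \cite[Theorem 1.1]{HP}.

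\begin{theorem}\label{thm:KM}
Suppose that $W$ is infinite, and let $\lambda$ be regular dominant. There are $x\in W$ and a degree $d$ such that $\Q^\lambda_{x,e,d}$ is a polygon with an edge that is not a quantum Bruhat interval polytope. Moreover $[x,e]_d$ can be taken to consist of the vertices on shortest paths from $x$ to $e$.
\end{theorem}

\begin{proof}
Let $\beta$ be a quantum root with $\hgt\beta^\vee$ as large as possible. The Cartan matrix is not of finite type and $\langle\beta,\beta^\vee\rangle=2$. So by \cite[Theorem 4.3]{Kac} there is an $i$ with $\langle\alpha_i,\beta^\vee\rangle<0$. Put $x=s_\beta s_i$ and $d=\alpha_i^\vee+\beta^\vee$. The root $s_\beta\alpha_i$ is positive and differs from $\alpha_i$. Hence $\ell(x)=\ell(s_\beta)+1$ and $x\ne x^{-1}$, and $x\to s_\beta\to e$ is a path of weight $d$. Every path from $x$ to $e$ has even length, and one of weight at most $d$ has length at most $2$. So $[x,e]_d$ consists of $x$, $e$, and the middle vertices $y$ of the paths $x\to y\to e$.

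Consider such a $y$. The edge $y\to e$ shows that $y=s_\gamma$ for a quantum root $\gamma$. By the choice of $\beta$ we have $\ell(y)\le\ell(s_\beta)<\ell(x)$, so $x\to y$ is a quantum edge. Thus $x=s_\gamma s_{\gamma'}$ for a positive root $\gamma'\ne\gamma$, and \eqref{eq:length} gives $\ell(x)=\ell(s_\gamma)+\ell(s_{\gamma'})$. Put $m=-\langle\gamma',\gamma^\vee\rangle$ and $n=-\langle\gamma,\gamma'^\vee\rangle$. As for any two real roots, these integers have the same sign or both vanish. They do not vanish, since $x\ne x^{-1}$. By additivity of length, the roots $s_\gamma\gamma'=\gamma'+m\gamma$ and $s_{\gamma'}\gamma=\gamma+n\gamma'$ are positive. If $m$ and $n$ were negative, this would give $\gamma'\ge\gamma\ge\gamma'$. So $m,n>0$.

With $k=\langle\lambda,\gamma^\vee\rangle>0$ and $k'=\langle\lambda,\gamma'^\vee\rangle>0$, we have
\[
\lambda-y\lambda=k\gamma,\qquad
\lambda-x\lambda=(k+mk')\gamma+k'\gamma',\qquad
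\lambda-x^{-1}\lambda=k\gamma+(k'+nk)\gamma'.
\]
Hence both
\[
(\lambda-y\lambda)\wedge(\lambda-x\lambda)\qquad\text{and}\qquad(\lambda-x\lambda)\wedge(\lambda-x^{-1}\lambda)
\]
are positive multiples of $\gamma\wedge\gamma'$. The second does not depend on $y$. So all the points $y\lambda$ lie in one plane containing $\lambda$ and $x\lambda$, strictly on one side of the line through these two points. The segment from $\lambda$ to $x\lambda$ is therefore an edge of the polygon $\Q^\lambda_{x,e,d}$.

The points of $W\lambda$ are distinct and in convex position. So if this edge were $\Q^\lambda_{p,q,d'}$, we would have $[p,q]_{d'}=\{e,x\}$. But quantum Bruhat intervals are connected in the quantum Bruhat graph, while $e$ and $x$ are not adjacent because $\ell(x)$ is even.
\end{proof}

\begin{thebibliography}{BCMP}

\bibitem[At]{At} M. F. Atiyah, \emph{Convexity and commuting Hamiltonians}, Bull. London Math. Soc. 14 (1982), 1--15.

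\bibitem[BG]{BG} G. T. Barkley and C. Gaetz, \emph{Bounded Bruhat intervals and affine Coxeter groups}, arXiv:2606.16894.

\bibitem[BB]{BB} A. Bj\"orner and F. Brenti, \emph{Combinatorics of Coxeter groups}, Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem[BFP]{BFP} F. Brenti, S. Fomin and A. Postnikov, \emph{Mixed Bruhat operators and Yang--Baxter equations for Weyl groups}, Int. Math. Res. Not. 1999, no. 8, 419--441.

\bibitem[BCMP]{BCMP} A. S. Buch, P.-E. Chaput, L. C. Mihalcea and N. Perrin, \emph{Finiteness of cominuscule quantum $K$-theory}, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013), 477--494.

\bibitem[CDM]{CDM} F. Caselli, M. D'Adderio and M. Marietti, \emph{Weak generalized lifting property, Bruhat intervals, and Coxeter matroids}, Int. Math. Res. Not. (2021); arXiv:1904.10208.

\bibitem[Dy1]{Dy1} M. Dyer, \emph{On the ``Bruhat graph'' of a Coxeter system}, Compositio Math. 78 (1991), 185--191.

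\bibitem[Dy2]{Dy2} M. Dyer, \emph{Hecke algebras and shellings of Bruhat intervals}, Compositio Math. 89 (1993), 91--115.

\bibitem[FW]{FW} W. Fulton and C. Woodward, \emph{On the quantum product of Schubert classes}, J. Algebraic Geom. 13 (2004), 641--661.

\bibitem[GGG1]{GGG1} J. Gao, S. Gao and Y. Gao, \emph{Quantum Bruhat graphs and tilted Richardson varieties}, arXiv:2309.01309.

\bibitem[GGG2]{GGG2} J. Gao, S. Gao and Y. Gao, \emph{Tilted Richardson varieties}, arXiv:2602.05326.

\bibitem[HY]{HY} X. He and Q. Yu, \emph{Affine realization of tilted Richardson varieties}, arXiv:2610.14991.

\bibitem[HP]{HP} A. H\'ebert and P. Philippe, \emph{Quantum roots for Kac--Moody root systems and finiteness properties of the Kac--Moody affinized Bruhat order}, arXiv:2405.12559.

\bibitem[Kac]{Kac} V. G. Kac, \emph{Infinite-dimensional Lie algebras}, third edition, Cambridge University Press, 1990.

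\bibitem[KW]{KW} Y. Kodama and L. Williams, \emph{The full Kostant--Toda hierarchy on the positive flag variety}, Comm. Math. Phys. 335 (2015), 247--283.

\bibitem[LS]{LS} T. Lam and M. Shimozono, \emph{Quantum cohomology of $G/P$ and homology of affine Grassmannian}, Acta Math. 204 (2010), 49--90.

\bibitem[Po]{Po} A. Postnikov, \emph{Quantum Bruhat graph and Schubert polynomials}, Proc. Amer. Math. Soc. 133 (2005), 699--709.

\bibitem[TW]{TW} E. Tsukerman and L. Williams, \emph{Bruhat interval polytopes}, Adv. Math. 285 (2015), 766--810.

\end{thebibliography}

\end{document}
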